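\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\newcommand{\ch}{\mathrm{ch}'}
\newcommand{\hrc}{\textsc{hrc}}

\begin{document}
\title{Odd defects can be handled: Tight bounds and a polynomial-time algorithm for defective list edge colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{defective list edge colouring}, in which each edge of a multigraph must receive a colour from its own list, and no colour may occur more than $d$ times at a vertex. The least list length $\ch_d(G)$ that always suffices is known when $d$ is even. For odd $d$, Aboulker, Aubian and Huang conjectured that $\ch_d(G)\le\lceil(3\Delta-1)/(3d-1)\rceil$, where $\Delta$ is the maximum degree. We prove this conjecture and give a polynomial-time algorithm that finds the colouring. Our approach treats edges as couples and vertices as hospitals, and includes a rounding step like that of Cs\'aji, Manlove, McBride and Trimble for stable matching with couples.

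We then prove a general sufficient condition for the existence of such colourings. For every odd $d\ge3$ it gives the bound $\lceil(g\Delta-1)/(gd-1)\rceil$ for multigraphs of odd girth at least $g$. It also gives the list version of Vizing's theorem, $\ch_d(G)\le\lceil(\Delta+\mu)/d\rceil$, where $\mu$ is the maximum edge multiplicity. In particular, if $G$ is simple, $d\ge2$ and $d$ does not divide $\Delta$, then $\ch_d(G)=\lceil\Delta/d\rceil$.

Finally, we give examples showing that the bounds are tight and indicating the limits of the method.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\subsection{Background}
Edge colouring is a basic model for scheduling tasks that involve two participants. Vertices represent the participants, edges represent the tasks, and colours represent time slots. Two classical results bound the number of colours needed for a multigraph $G$ with maximum degree $\Delta$ and maximum edge multiplicity $\mu$. Shannon \cite{Sha49} showed that $\lfloor3\Delta/2\rfloor$ colours suffice, and Vizing \cite{Viz64} showed that $\Delta+\mu$ colours suffice.

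Two extensions of this model arise naturally. Firstly, a participant may be able to take part in several tasks at once. A colouring has \emph{defect} $d$ if each colour occurs at most $d$ times at each vertex, and $\chi'_d(G)$ denotes the least number of colours in such a colouring. Secondly, each task may only be possible in certain time slots, which are given by a \emph{list}. We write $\ch_d(G)$ for the least $k$ such that a colouring with defect $d$ can be chosen from any lists of length $k$.

Clearly $\ch_d(G)\ge\chi'_d(G)\ge\lceil\Delta/d\rceil$. The List Edge Colouring Conjecture asserts that $\ch_1(G)=\chi'_1(G)$. To our knowledge, even the bound $\ch_1(G)\le\Delta+1$ for simple graphs remains open. For even $d$, on the other hand, $\ch_d(G)=\lceil\Delta/d\rceil$ always holds \cite{HSS01,AEH07}.

Odd defects behave differently. Aboulker, Aubian and Huang \cite{AAH22} proved that
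\begin{equation}
\label{eq:shannon}
\chi'_d(G)\le\left\lceil\frac{3\Delta-1}{3d-1}\right\rceil
\end{equation}
for odd $d$, and that this bound is tight. They conjectured that it holds for $\ch_d(G)$ as well \cite[Section 5]{AAH22}. In this paper we settle their conjecture, and we show that the list version of Vizing's theorem holds for every defect other than possibly $1$.

\subsection{Related work}
Galvin \cite{Gal95} proved the List Edge Colouring Conjecture for bipartite multigraphs by computing one stable matching for each colour. Borodin, Kostochka and Woodall \cite{BKW97} refined his method and deduced that $\ch_1(G)\le\lfloor3\Delta/2\rfloor$, which is the case $d=1$ of the conjecture above. Hilton, Slivnik and Stirling \cite{HSS01} determined $\ch_d(G)$ when $d$ is even or $G$ is bipartite. Wdowinski \cite{Wdo21} extended Galvin's theorem to oriented multigraphs with separate bounds on the in-degree and out-degree of each colour class.

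For odd $d\ge3$, the even case gives $\ch_d(G)\le\lceil\Delta/(d-1)\rceil$. Amini, Esperet and van den Heuvel \cite{AEH07} announced the bound $\lceil3\Delta/(3d-1)\rceil$, which is slightly weaker than the conjectured one. According to \cite{AAH22}, their argument appears to be valid only under a divisibility condition on $\Delta$. For simple graphs, splitting each vertex into $d$ vertices and applying Kahn's theorem \cite{Kah96} gives $\ch_d(G)\le(1+o(1))\Delta/d$ as $\Delta/d$ tends to infinity.

More is known in the absence of lists. Hakimi and Kariv \cite{HK86} extended Vizing's theorem to the case that every vertex has its own capacity, and Chen and Fiujlaali \cite{CF26} recently studied odd-girth bounds for $\chi'_d$. Thomassen \cite{Tho20} and Hasanvand \cite{Has19} decomposed highly edge-connected graphs into factors with prescribed degrees. They used modulo orientations, and in particular the theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13}, on which our Section \ref{sec:dual} also depends.

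Also related is the work of Cs\'aji, Manlove, McBride and Trimble \cite{CMMT24} on the {\sc Hospitals / Residents problem with Couples} (\hrc). They reduce several classes of \hrc\ instances to stable matching problems on graphs, and they model an edge of a multigraph as a couple with a single application. Three of their ideas are relevant here. The first two have parallels in our proofs, and Section \ref{sec:alg} uses a form of the third:
\begin{itemize}
\item in a \emph{dual market}, where the two members of each couple apply to different sides, the reduced instance is bipartite and so has a stable matching;
\item a hospital of capacity $q$ can usefully be replaced by two nodes of capacities $q-1$ and $1$;
\item a half-integral solution with zero or two fractional edges at each node can be rounded to a \emph{near-feasible} one, in which every capacity is missed by at most $1$.
\end{itemize}
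Edge colouring is not considered in \cite{CMMT24}.

\subsection{Our contributions}
Our first main result is a proof of the conjecture of Aboulker, Aubian and Huang, by means of a polynomial-time algorithm (Theorem \ref{thm:shannon}). We split every vertex into nodes of capacities $d-1$ and $1$, and then have to decide which edges go to which node. An exact division need not exist, so we round a half-integral one. We show that the rounding errors can be confined to an independent set, and that errors of this kind can be absorbed without lengthening any list.

Our second main result is a general sufficient condition for list colourability, which allows every vertex to have its own capacity (Theorem \ref{thm:main}). Here we divide the capacity of each vertex between two sides so that every colour gives rise to a dual market. We show that this is possible unless some vertex set of odd total capacity is both nearly full and weakly connected to the rest of the graph. The condition is not restricted to regular or highly connected graphs.

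Three consequences follow. The first is a tight bound in terms of the odd girth, which contains the conjectured bound as the case $g=3$. The second is the list version of the theorems of Vizing and of Hakimi and Kariv, for all capacities of at least $2$. The third is the equality $\ch_d(G)=\chi'_d(G)$ for several large classes of graphs. We do not prove this equality for all multigraphs, and we give an example showing that our dual market construction cannot do so. Table \ref{tab:results} lists the bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|}
\hline
{\bf Class} & {\bf Earlier general bound} & {\bf This paper}\\
\hline\hline
All multigraphs & $\lceil\Delta/(d-1)\rceil$ \cite{HSS01} & $\lceil\frac{3\Delta-1}{3d-1}\rceil$ [Thm.~\ref{thm:shannon}]\\
\hline
Odd girth at least $g$ & $\lceil\Delta/(d-1)\rceil$ \cite{HSS01} & $\lceil\frac{g\Delta-1}{gd-1}\rceil$ [Cor.~\ref{cor:girth}]\\
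\hline
Simple graphs & $(1+o(1))\Delta/d$ \cite{Kah96} & $\lceil\frac{\Delta+1}{d}\rceil$ [Cor.~\ref{cor:vizing}]\\
\hline
\end{tabular}
\caption{Upper bounds on $\ch_d(G)$ for odd $d\ge3$. See also the partial result of \cite{AEH07} discussed above. Section \ref{sec:lower} shows that the bounds in the last column are attained.}
\label{tab:results}
\end{table}

\subsection{Structure of the paper}
Section \ref{sec:prelim} introduces our notation and explains the link between list colouring and markets with couples. Section \ref{sec:alg} contains the polynomial-time algorithm, and Section \ref{sec:dual} the general condition and its corollaries. Lower bounds are given in Section \ref{sec:lower}, and we close with some open problems in Section \ref{sec:conc}.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation, terminology and problem models}
All multigraphs are finite and have no loops. Loops created by contraction are deleted. Let $G=(V,E)$ be a multigraph. We write $\deg(v)$ for the degree of $v$, and $\mu(v)$ for the largest number of edges joining $v$ to one other vertex. For $S\subseteq V$, let $e(S)$ be the number of edges with both ends in $S$, and let $\partial(S)$ be the number of edges with exactly one end in $S$. The \emph{odd girth} of $G$ is the length of its shortest odd cycle, or infinity if $G$ is bipartite.

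In an orientation of $G$, the out-degree and in-degree of $v$ are denoted by $\deg^+(v)$ and $\deg^-(v)$, and the \emph{imbalance} of $v$ is $\deg^+(v)-\deg^-(v)$. By following Euler tours, we can orient any multigraph so that every vertex of even degree has imbalance $0$.

Let $f$ assign a positive integer \emph{capacity} to each vertex, and write $f(S)=\sum_{v\in S}f(v)$. An \emph{$f$-colouring} is an edge colouring in which each colour occurs at most $f(v)$ times at each vertex $v$. It is \emph{proper} if $f\equiv1$. We say that $G$ is \emph{$(k,f)$-choosable} if, whenever each edge $e$ has a list $L(e)$ of at least $k$ colours, an $f$-colouring can be chosen from these lists. This clearly requires $\deg(v)\le kf(v)$ for every $v$.

\begin{definition}
\label{def:critical}
Let $k$ be a positive integer with $\deg(v)\le kf(v)$ for all $v\in V$, and let $S\subseteq V$.
\begin{itemize}
\item $S$ is \emph{odd} if $f(S)$ is odd.
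\item The \emph{slack} of $S$ is $\sigma(S)=\sum_{v\in S}(kf(v)-\deg(v))$.
\item The \emph{room} of $S$ is $\rho(S)=kf(S)-2e(S)=\sigma(S)+\partial(S)$.
\item $S$ is \emph{critical} if it is odd, $\rho(S)<3k-2$ and $\sigma(S)<k-1$.
\end{itemize}
\end{definition}

To motivate this definition, note that a colour class has at most $(f(S)-1)/2$ edges inside an odd set $S$. Hence
\begin{equation}
\label{eq:nec}
\rho(S)\ge k\quad\text{for every odd set }S
\end{equation}
is necessary for an $f$-colouring with $k$ colours. We will see that it is sufficient, even with lists, for each odd set either to have about three times this much room, or to obtain nearly all of the required room from its slack. A single vertex of odd capacity at least $3$ has room at least $3k$, so it is never critical. This is where the defects $d\ge3$ differ from $d=1$.

\subsection{Colours as markets with couples}
A \emph{market} is a multigraph in which each node $x$ has a capacity $q(x)$, positive unless $x$ is isolated, and a strict ranking of its incident edges. A set $M$ of edges is a \emph{stable matching} if it has at most $q(x)$ edges at each node $x$, and every edge $e\notin M$ has an end $x$ that is incident to $q(x)$ edges of $M$, all of which $x$ prefers to $e$.

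This is the \hrc\ instance in which nodes are hospitals and each edge $xy$ is a couple that applies only to the pair $(x,y)$. The market is \emph{dual} if the multigraph is bipartite. Every dual market has a stable matching, which deferred acceptance finds in polynomial time (see \cite{CMMT24}, and \cite{GS62,Fle03} for the underlying theory).

The next lemma collects two known consequences of Galvin's method. Part (i) is a form of \cite[Theorem 19]{Wdo21}, and part (ii) is from \cite{BKW97}. We include the proofs because we need the running time.

\begin{lemma}
\label{lem:market}
\begin{itemize}
\item[(i)] Let $G$ be oriented, and let $a,b$ be non-negative integer functions with $\deg^+(v)\le ka(v)$ and $\deg^-(v)\le kb(v)$ for all $v$. From any lists of length at least $k$ we can choose a colouring in which each colour occurs at most $a(v)+b(v)$ times at each vertex $v$.
\item[(ii)] Let $G$ be bipartite, with $|L(xy)|\ge\max\{\deg(x),\deg(y)\}$ for every edge $xy$. Then a proper colouring can be chosen from the lists.
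\end{itemize}
Both colourings can be found in polynomial time.
\end{lemma}
\begin{proof}
Consider any dual market whose edges have lists, and let $p_x(e)$ be the number of edges that $x$ prefers to $e$. We process the colours one at a time. For colour $\gamma$, we compute a stable matching among the uncoloured edges whose lists contain $\gamma$, and we give its edges the colour $\gamma$. Each time that an edge $e=xy$ takes part and is left unmatched, one of its ends is filled with better edges, and these edges never take part again. Thus $e$ is eventually coloured provided that
\begin{equation}
\label{eq:rounds}
|L(e)|>\lfloor p_x(e)/q(x)\rfloor+\lfloor p_y(e)/q(y)\rfloor .
\end{equation}
In each part, it remains to construct a market that satisfies (\ref{eq:rounds}).

\smallskip
(i) Replace each vertex $v$ by a node $v^+$ of capacity $a(v)$ and a node $v^-$ of capacity $b(v)$. An edge directed from $u$ to $v$ now joins $u^+$ to $v^-$, so the market is dual. A node of capacity $q$ can be split into $q$ nodes of degree at most $k$. Hence, by K\H{o}nig's edge colouring theorem, we can label the edges with $1,\dots,k$ so that each label occurs at most $q$ times at a node of capacity $q$.

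Let the nodes $v^+$ prefer smaller labels and the nodes $v^-$ larger labels, breaking ties arbitrarily. If $e=u^+v^-$ has label $i$, then $p_{u^+}(e)<i\,a(u)$ and $p_{v^-}(e)<(k-i+1)\,b(v)$. So the right-hand side of (\ref{eq:rounds}) is at most $(i-1)+(k-i)=k-1$.

\smallskip
(ii) All capacities are $1$. By induction on the number of edges, we construct rankings with $p_x(e)+p_y(e)<\max\{\deg(x),\deg(y)\}$ for every edge $e=xy$. Discard isolated vertices, and name the two sides $X$ and $Y$ so that $|X|\ge|Y|$.

There is a non-empty matching $M$ such that, whenever $M$ covers the $X$-end of an edge, it also covers its $Y$-end. To see this, take a maximum matching. If it covers $X$, then it is perfect and serves as $M$. Otherwise, let $M$ consist of those of its edges that are reachable by alternating paths from a fixed uncovered vertex of $X$.

Take rankings for $G-M$, and insert each edge of $M$ in first place at its $X$-end and in last place at its $Y$-end. For $e=xy\in M$ we have $p_x(e)+p_y(e)=\deg(y)-1$. For $e=xy\notin M$, the sum is unchanged unless $M$ covers $x$. In that case the sum increases by $1$, and so do the degrees of both $x$ and $y$.
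\end{proof}

\section{A polynomial-time algorithm}
\label{sec:alg}
In this section we prove that (\ref{eq:shannon}) remains true in the presence of lists.

\begin{theorem}
\label{thm:shannon}
Let $d$ be odd, and let $G$ be a multigraph with maximum degree $\Delta\ge1$. If every edge has a list of at least $k=\lceil(3\Delta-1)/(3d-1)\rceil$ colours, then a colouring with defect $d$ can be chosen from the lists. Moreover, it can be found in polynomial time.
\end{theorem}
\begin{proof}
If $\Delta\le d$ then any choice of colours will do, so assume that $\Delta>d$. Let
\[
r=\left\lfloor\frac{2k+1}{3}\right\rfloor,\qquad m=\left\lfloor\frac r2\right\rfloor,\qquad R=k(d-1)+r .
\]
The inequality $3\Delta-1\le k(3d-1)$ is equivalent to $\Delta\le k(d-1)+(2k+1)/3$, so $\Delta\le R$. We also have $r+m=\lfloor3r/2\rfloor\le k$ and $R\le kd<3\Delta$.

Take two copies of $G$, join the two copies of each vertex $v$ by $R-\deg(v)$ edges, and give the new edges arbitrary lists of length $k$. It suffices to colour this multigraph, so from now on we assume that $G$ is $R$-regular.

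We will replace each vertex $v$ by a node $v^1$ of capacity $d-1$ and a node $v^2$ of capacity $1$. Ideally, the edges sent to the nodes $v^2$ would form an $r$-regular spanning subgraph. If $r$ is even, then so is $R$, and Petersen's theorem provides one. If $r$ is odd there may be none, so we round a half-integral solution instead. The structure of such solutions is well known from the theory of fractional matchings \cite{Bal65,Uhr75}.

\begin{claim}
\label{cl:round}
In polynomial time we can find a spanning subgraph $F$ of $G$ and an independent set $U$ of $G$ such that $\deg_F(v)=r-1$ for $v\in U$, and $\deg_F(v)=r$ for $v\notin U$.
\end{claim}
\begin{claimproof}
We maintain a vector $x\in[0,1]^E$ whose values sum to $r$ at each vertex, starting from $x\equiv r/R$. Call an edge $e$ \emph{fractional} if $0<x_e<1$. Suppose that the columns of the vertex--edge incidence matrix belonging to the fractional edges are linearly dependent. Then we move $x$ along a dependency until another edge becomes integral. We repeat this until the columns are independent.

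Now there are at most as many fractional edges as there are vertices incident to them. Each such vertex is incident to at least two fractional edges, since $r$ is an integer. Therefore every vertex is incident to zero or two fractional edges, and these edges form vertex-disjoint cycles. The cycles are odd, as the columns of an even cycle are dependent. Consecutive values along a cycle sum to $1$, so they all equal $\frac12$.

Let $C$ be one of these cycles, and let $u$ be any vertex of $C$. Starting at $u$, we can give the edges of $C$ the values $0,1,0,\dots,0$ or the values $1,0,1,\dots,1$. The first choice decreases the sum at $u$ by $1$, and the second increases it by $1$. Neither affects the sum at any other vertex.

Suppose that an edge $e=uu'$ of $G$ joins two different cycles. Then $x_e\in\{0,1\}$. We replace $x_e$ by $1-x_e$, and we round the two cycles so as to restore the sums at $u$ and $u'$. We repeat this until no edge joins two of the remaining cycles.

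Finally, let $U$ consist of one vertex from each remaining cycle, and round each cycle so that the sum at this vertex decreases. Then $U$ is independent, and we let $F$ consist of the edges of value $1$.
\end{claimproof}

\paragraph{Colouring the edges outside $F$.}
Attach each edge $uv\notin F$ to the nodes $u^1$ and $v^1$. Then $v^1$ has degree $k(d-1)$ if $v\notin U$, and degree $k(d-1)+1$ if $v\in U$. For each $u\in U$, choose one edge $e_u$ at $u^1$ and move this end of $e_u$ to $u^2$.

Every node $v^1$ now has the even degree $k(d-1)$, so we can orient these edges so that its in-degree and out-degree both equal $k(d-1)/2$. Apply Lemma \ref{lem:market}(i) with $a=b=(d-1)/2$ at the nodes $v^1$, and with $a=b=1$ at the nodes $v^2$, which have degree at most $1$. We obtain a colouring of $G-E(F)$ from the lists in which each colour occurs at most $d-1$ times at each node $v^1$.

\paragraph{Colouring the edges of $F$.}
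Attach each edge $uv\in F$ to the nodes $u^2$ and $v^2$. For each $u\in U$, delete the colour of $e_u$ from the lists of the edges of $F$ at $u$. As $U$ is independent, each list loses at most one colour. Hence the edges of $F$ that meet $U$ still have at least $r+m-1$ colours, and the other edges of $F$ have at least $r+m$ colours.

The next claim strengthens the maximum cut argument of \cite{BKW97}, which covers the case $U=\emptyset$.

\begin{claim}
\label{cl:absorb}
A proper colouring of $F$ from the reduced lists can be found in polynomial time.
\end{claim}
\begin{claimproof}
All degrees and neighbours in this proof refer to $F$, and $L$ denotes the reduced lists. Given a partition of $V$ into two sides, call a vertex \emph{tied} if it belongs to $U$ and has exactly $m$ edges to each side. Call an edge \emph{early} if its ends are on the same side or one of its ends is tied, and \emph{late} otherwise. Let $c(v)$ be the number of early edges at $v$.

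We first find a partition in which $c(v)\le\deg(v)/2$ for every vertex $v$ that is not tied. Suppose that $v$ violates this condition, and move all tied neighbours of $v$ to the side of $v$. This does not change the number of edges between the sides, because tied vertices are pairwise non-adjacent and each has equally many edges to both sides. More than half of the edges at $v$ now go to its own side, so moving $v$ strictly increases the number of edges between the sides. After at most $|E(F)|$ such steps we reach the required partition.

In this partition, $c(v)\le m$ for every vertex $v$ that is not tied. Moreover,
\begin{equation}
\label{eq:untied}
c(u)\le m-1\quad\text{for every }u\in U\text{ that is not tied.}
\end{equation}
Indeed, suppose that $c(u)=m$. Then $2m\le\deg(u)=r-1\le2m$. Since $u$ has no tied neighbour, its early edges are precisely the edges to its own side. Thus $u$ has exactly $m$ edges to each side, a contradiction.

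An early edge has at most one tied end, so it is adjacent to at most $(2m-1)+(m-1)=3m-2$ other early edges. Its list has at least $r+m-1\ge3m-1$ colours. We can therefore colour the early edges greedily.

The late edges form a bipartite multigraph in which each vertex $v$ has degree $\deg(v)-c(v)$. Neither end of a late edge $uv$ is tied, and at least $|L(uv)|-c(u)-c(v)$ colours remain available for it. By Lemma \ref{lem:market}(ii), it suffices to check that
\[
|L(uv)|\ge\deg(u)+c(v)\qquad\text{and}\qquad|L(uv)|\ge\deg(v)+c(u).
\]
If neither end is in $U$, then both right-hand sides are at most $r+m$. If $u\in U$, then the first is at most $(r-1)+m$, and by (\ref{eq:untied}) the second is at most $r+(m-1)$. The case $v\in U$ is symmetric.
\end{claimproof}

Each colour now occurs at most $d-1$ times at $v^1$ and at most once at $v^2$, for every vertex $v$. Hence the colouring of $G$ has defect $d$, and all steps take polynomial time.
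\end{proof}

\section{Dual markets from modulo orientations}
\label{sec:dual}
In the previous section, only $d-1$ units of capacity at each vertex were divided between the two sides of a dual market. We now divide the whole capacity, allowing the division to vary from vertex to vertex. Section \ref{sec:orient} provides the orientations that we need, and Section \ref{sec:cond} applies them.

\subsection{Extending orientations}
\label{sec:orient}
Fix an integer $k\ge1$. Let $H$ be a multigraph and let $T\subseteq V(H)$. A set $A\subseteq V(H)$ is \emph{$T$-odd} or \emph{$T$-even} according to the parity of $|A\cap T|$. Let $\tau(A)=k$ if $A$ is $T$-odd and $\tau(A)=0$ otherwise, and write $\tau(v)$ for $\tau(\{v\})$.

We call $(H,T)$ \emph{compatible} if $|T|$ is even and $\deg(v)\equiv\tau(v)\pmod2$ for all $v$. In this case $\partial(A)\equiv\tau(A)\pmod2$ for every $A$. An orientation is \emph{good at $v$} if the imbalance of $v$ is congruent to $\tau(v)$ modulo $2k$, and it is \emph{good} if it is good at every vertex.

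We use two published results. The first is a special case of the main technical theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13}. A version for both parities of $k$ is proved in \cite[Section 3.2]{Has17}, and our statement follows from it by prescribing the out-degree $(\deg(v)+\tau(v))/2$ modulo $k$ at each vertex $v$.

\begin{theorem}[\cite{LTWZ13,Has17}]
\label{thm:ltwz}
Let $k\ge3$, let $(H,T)$ be compatible, and let $z$ be a vertex with $\deg(z)\le2k-2+\tau(z)$. Suppose that $\partial(A)\ge2k-2+\tau(A)$ for every non-empty proper subset $A$ of $V(H)\setminus\{z\}$. Then every orientation of the edges at $z$ that is good at $z$ extends to a good orientation of $H$.
\end{theorem}

The second is Mader's splitting-off theorem. To \emph{split off} edges $xu$ and $uy$ means to replace them by an edge $xy$, or simply to delete them if $x=y$.

\begin{theorem}[\cite{Mad78,Fra92}]
\label{thm:mader}
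Let $u$ be a vertex of even degree that is not incident to a bridge. Then the edges at $u$ can be paired so that splitting off all the pairs preserves the maximum number of edge-disjoint paths between any two vertices other than $u$.
\end{theorem}

The condition on $T$-even sets can be removed from Theorem \ref{thm:ltwz}. Statements of this kind appear in \cite[Theorem 4.12]{LTWZ13} and \cite[Section 3.3]{Has17}, and we prove the form that we need.

\begin{lemma}
\label{lem:extend}
Let $k\ge3$, let $(H,T)$ be compatible, and suppose that $\partial(A)\ge3k-2$ for every $T$-odd set $A$.
\begin{itemize}
\item[(i)] If $z\in T$ has degree $3k-2$, then every orientation of the edges at $z$ that is good at $z$ extends to a good orientation of $H$.
\item[(ii)] $H$ has a good orientation.
\end{itemize}
\end{lemma}
\begin{proof}
Part (ii) follows from part (i): add a new component consisting of two vertices of $T$ joined by $3k-2$ edges, and direct $2k-1$ of these edges one way and $k-1$ the other way. We prove (i) by induction on $|V(H)|$.

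\smallskip
\noindent\emph{Case 1: there is a vertex $u\notin T$.}
Consider a Gomory--Hu tree of $H$ \cite{GH61}, and delete its edges of weight less than $3k-2$. Each deleted edge represents a cut with $T$-even sides, so every component of the remaining forest is $T$-even. Any two vertices of the same component are joined by $3k-2$ edge-disjoint paths in $H$. Hence $T$ can be partitioned into pairs, each of which is joined by $3k-2$ edge-disjoint paths.

The degree of $u$ is even. Also $H$ has no bridge, since $\partial(A)$ is even if $A$ is $T$-even and is at least $3k-2$ otherwise. Apply Theorem \ref{thm:mader} and delete $u$ to obtain $H'$. Then $(H',T)$ is compatible. Every $T$-odd set separates one of our pairs of vertices, so at least $3k-2$ edges of $H'$ leave it. In particular $z$ still has degree $3k-2$, so no two edges at $z$ were split off together.

The edges at $z$ in $H'$ therefore inherit directions from $H$, and by induction these extend to a good orientation of $H'$. We now undo the splitting, replacing each new edge by a directed path through $u$ and each deleted pair by a directed $2$-cycle. This gives $u$ imbalance $0$ and changes no other imbalance.

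\smallskip
\noindent\emph{Case 2: $T=V(H)$.}
If every non-empty $T$-even set $A\subseteq V(H)\setminus\{z\}$ has $\partial(A)\ge2k-2$, then Theorem \ref{thm:ltwz} applies directly. Otherwise, let $A$ be an inclusion-wise minimal such set with $\partial(A)<2k-2$, and note that $|A|\ge2$.

Contract $A$ to a vertex outside $T$. The result has fewer vertices and satisfies the hypotheses of (i). By induction we obtain directions for all edges that are not inside $A$. These directions are good at every vertex outside $A$, and the net number of edges directed out of $A$ is divisible by $2k$.

Next, return to $H$ and contract $V(H)\setminus A$ to a vertex $z'$ outside $T$. We have $\deg(z')<2k-2$, and the directions already chosen are good at $z'$. By the minimality of $A$, every non-empty proper subset $B$ of $A$ has $\partial(B)\ge2k-2+\tau(B)$. Theorem \ref{thm:ltwz} now supplies directions for the edges inside $A$.
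\end{proof}

\subsection{A sufficient condition for choosability}
\label{sec:cond}
We are ready to prove our second main result. The idea is that a minimal odd set with little room, but with enough slack, can accommodate \emph{every} orientation of the edges leaving it. Such a set can therefore be removed and dealt with last.

\begin{theorem}
\label{thm:main}
Let $G=(V,E)$ be a multigraph with capacities $f$, and let $k$ be a positive integer with $\deg(v)\le kf(v)$ for all $v\in V$. If no set is critical, then $G$ is $(k,f)$-choosable.
\end{theorem}
\begin{proof}
Let $\widehat G$ be obtained from $G$ by adding a vertex $z$, together with $kf(v)-\deg(v)$ edges between $z$ and each $v\in V$. Let $T$ consist of the vertices of odd capacity, and also of $z$ if $f(V)$ is odd.

In $\widehat G$, each $v\in V$ has degree $kf(v)$, and $z$ has degree $kf(V)-2|E|$. So $(\widehat G,T)$ is compatible. A set $S\subseteq V$ is $T$-odd precisely when it is odd. It is left by $\rho(S)$ edges of $\widehat G$, and $\sigma(S)$ of these edges go to $z$. Below, $\partial(S)$ always refers to $G$.

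\begin{claim}
\label{cl:good}
$\widehat G$ has an orientation that is good at every vertex of $V$.
\end{claim}
\begin{claimproof}
If $k=1$ then every orientation is good. Let $k=2$. A component of $\widehat G$ that does not contain $z$ has no room and no slack, so it is not odd. Hence all components of $\widehat G$ are $T$-even, and there is a set $J$ of edges whose odd-degree vertices are exactly those of $T$. All degrees in $\widehat G$ are even, so we may take an orientation with all imbalances $0$. Reversing the edges of $J$ makes it good.

Now let $k\ge3$. We use induction on $|V|$. Suppose first that every odd set has room at least $3k-2$. Any $T$-odd set of $\widehat G$ or its complement is an odd subset of $V$, so Lemma \ref{lem:extend}(ii) applies.

Otherwise, let $S$ be an inclusion-wise minimal odd set with $\rho(S)<3k-2$, and write $\sigma=\sigma(S)$. As $S$ is not critical, $\sigma\ge k-1$. We orient the edges of $\widehat G$ in three stages.

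\smallskip
\noindent\emph{Edges with an end in $V\setminus S$.}
Passing from $G$ to $G-S$ does not change the room of any remaining set, and it cannot decrease its slack. So $G-S$ has no critical set. Moreover, $\widehat{G-S}$ is obtained from $\widehat G$ by contracting $S\cup\{z\}$. By induction, we can orient all edges with an end in $V\setminus S$ so that the orientation is good at every vertex of $V\setminus S$.

\smallskip
\noindent\emph{Edges between $S$ and $z$.}
Let $\varphi$ be the number of edges directed from $S$ to $V\setminus S$, minus the number directed the other way. Reversing all directions preserves goodness, so we may assume that $\varphi\ge0$. Put $\psi=k-\varphi$.

We have $\varphi\equiv\partial(S)\pmod2$ and $\partial(S)+\sigma=\rho(S)\equiv k\pmod2$, so $\psi\equiv\sigma\pmod2$. Since $\psi\le k\le\sigma+1$, this parity gives $\psi\le\sigma$. Furthermore,
\[
\varphi\le\partial(S)=\rho(S)-\sigma\le3k-2-\sigma\le k+\sigma ,
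\]
so $\psi\ge-\sigma$. We can therefore direct $(\sigma+\psi)/2$ of the edges between $S$ and $z$ towards $z$, and the others away from $z$. The net number of edges of $\widehat G$ directed out of $S$ is then $\varphi+\psi=k$.

\smallskip
\noindent\emph{Edges inside $S$.}
Contract all vertices of $\widehat G$ outside $S$ to a vertex $z'$, and let $T'=(T\cap S)\cup\{z'\}$. The resulting pair is compatible, and the directions already chosen are good at $z'$. The number $3k-2-\rho(S)$ is positive and even. So we can raise the degree of $z'$ to $3k-2$ by adding pairs of oppositely directed edges between $z'$ and some vertex of $S$.

Now $S$ is left by $3k-2$ edges. By the minimality of $S$, each odd proper subset of $S$ is left by at least $3k-2$ edges. Lemma \ref{lem:extend}(i) thus orients the edges inside $S$ so that the orientation is good at every vertex of $S$. Deleting the added pairs does not change any imbalance.
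\end{claimproof}

Take the orientation from Claim \ref{cl:good}. Each $v\in V$ has degree $kf(v)$ in $\widehat G$, and its imbalance is congruent to $kf(v)$ modulo $2k$. Its out-degree and in-degree in $\widehat G$ are therefore multiples of $k$, say $ka(v)$ and $kb(v)$, where $a(v)+b(v)=f(v)$. The theorem follows by restricting the orientation to $G$ and applying Lemma \ref{lem:market}(i).
\end{proof}

\begin{remark}
The market used in this proof does not depend on the lists, and each colour is assigned without reference to later colours. Theorem \ref{thm:main} therefore also holds in the online model of \cite{Sch09}, in which the colours are revealed one at a time and each must be assigned immediately.
\end{remark}

We now derive the bounds announced in Section \ref{sec:intro}. For $g=3$ and $d\ge3$, the first of them gives a second proof of the existence statement in Theorem \ref{thm:shannon}.

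\begin{corollary}
\label{cor:girth}
Let $d\ge3$ and $g\ge3$ be odd. If $G$ has maximum degree $\Delta\ge1$ and odd girth at least $g$, then
\[
\ch_d(G)\le\left\lceil\frac{g\Delta-1}{gd-1}\right\rceil .
\]
\end{corollary}
\begin{proof}
Let $k$ be the right-hand side and let $f\equiv d$. Then $g(kd-\Delta)\ge k-1$, and in particular $\Delta\le kd$. Let $S$ be an odd set, so that $|S|$ is odd.

If $|S|\ge g$, then $\sigma(S)\ge g(kd-\Delta)\ge k-1$. If $|S|<g$, then $S$ induces a bipartite multigraph whose smaller side has at most $(|S|-1)/2$ vertices. Hence $2e(S)\le kd(|S|-1)$, and so $\rho(S)\ge kd\ge3k$. Thus no set is critical, and Theorem \ref{thm:main} applies.
\end{proof}

Next we obtain the list version of the theorem of Hakimi and Kariv \cite{HK86}, provided that no capacity equals $1$.

\begin{corollary}
\label{cor:vizing}
If $f(v)\ge2$ and $\deg(v)+\mu(v)\le kf(v)$ for every vertex $v$, then $G$ is $(k,f)$-choosable. In particular, $\ch_d(G)\le\lceil(\Delta+\mu)/d\rceil$ for every $d\ge2$.
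\end{corollary}
\begin{proof}
Let $S$ be an odd set, and let $\deg_S$ denote degrees in the subgraph induced by $S$. Some $v\in S$ has odd capacity, so $f(v)\ge3$. Since $\deg_S(v)\le\sum_{u\in S\setminus\{v\}}\mu(u)$, we have
\[
\rho(S)=\sum_{u\in S}\bigl(kf(u)-\deg_S(u)\bigr)\ge kf(v)-\deg_S(v)+\sum_{u\in S\setminus\{v\}}\mu(u)\ge kf(v)\ge3k .
\]
Hence no set is critical.
\end{proof}

It follows that $\ch_d(G)\le\chi'_d(G)+1$ for every simple graph $G$ and every $d\ge2$. In many cases the two parameters are equal. Recall that this is always so for even $d$, and that a graph is \emph{$t$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $t$.

\begin{corollary}
\label{cor:equal}
Let $d\ge3$ be odd, let $G$ have at least one edge, and let $k=\chi'_d(G)$. Then $\ch_d(G)=k$ in each of the following cases:
\begin{itemize}
\item[(i)] $G$ is simple and $d$ does not divide $\Delta$ (in which case $k=\lceil\Delta/d\rceil$);
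\item[(ii)] $G$ is simple and its vertices of maximum degree induce a $((d-3)k+2)$-degenerate graph, for instance a forest;
\item[(iii)] $\partial(S)\ge3k-2$ for every set $S$ of odd size with $3\le|S|<|V|$.
\end{itemize}
\end{corollary}
\begin{proof}
In case (i) we have $\lceil(\Delta+1)/d\rceil=\lceil\Delta/d\rceil$, so Corollary \ref{cor:vizing} applies. In the other two cases we show that no odd set $S$ is critical for $f\equiv d$.

In case (ii), some $v\in S$ has at most $(d-3)k+2$ neighbours in $S$ that have maximum degree in $G$. Every other neighbour $u$ of $v$ in $S$ satisfies $kd-\deg_S(u)\ge1$. Summing as in the previous proof gives $\rho(S)\ge kd-((d-3)k+2)=3k-2$.

In case (iii), if $|S|=1$ then $\rho(S)=kd\ge3k$. If $S=V$ then $\sigma(S)=\rho(S)\ge k$ by (\ref{eq:nec}). Otherwise $\rho(S)\ge\partial(S)\ge3k-2$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}
In this section we show that our bounds are attained, even when all lists are equal. The constructions are standard; the case $g=3$ of the first one is used in \cite{AAH22}.

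\begin{theorem}
Let $d\ge3$ be odd.
\begin{itemize}
\item[(i)] The bounds in Theorem \ref{thm:shannon} and Corollary \ref{cor:girth} are attained for every $\Delta\ge2$ and every odd $g\ge3$.
\item[(ii)] For every positive even $k$, there is a simple graph with $\Delta=kd$ and $\chi'_d>k$.
\item[(iii)] For every $k\ge2$, Theorem \ref{thm:main} becomes false if $k-1$ is replaced by $k-2$ in Definition \ref{def:critical}.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Take a cycle of length $g$, and give its edges the multiplicities $\lfloor\Delta/2\rfloor$ and $\lceil\Delta/2\rceil$ alternately, starting and ending with $\lfloor\Delta/2\rfloor$. This multigraph has maximum degree $\Delta$, odd girth $g$, and at least $(g\Delta-1)/2$ edges. Each colour class has at most $(gd-1)/2$ edges.

(ii) The complete graph $K_{kd+1}$ has odd order and no slack, so its vertex set violates (\ref{eq:nec}).

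(iii) Take three vertices of capacity $d$, and distribute $k(3d-1)/2+1$ edges among the three pairs as evenly as possible. The maximum degree is $\lceil kd-(k-2)/3\rceil\le kd$. Each single vertex has room $kd\ge3k$, and the only other odd set is $V$. We have $\sigma(V)=\rho(V)=k-2$, so (\ref{eq:nec}) fails.
\end{proof}

Our last example shows that critical sets are a real obstacle.

\begin{ex}
\label{ex:limit}
Let $k=d=3$. Given a cubic graph $Q$, replace each vertex by a triangle whose sides have multiplicity $4$, and attach the three incident edges of $Q$ to different corners. The resulting multigraph $G_Q$ is $9$-regular, and each triangle is a critical set.

In a colouring with three colours and defect $3$, each colour class is $3$-regular. So each colour occurs an odd number of times on the edges leaving a triangle, and $Q$ is properly coloured. Conversely, a proper $3$-edge-colouring of $Q$ extends to $G_Q$: the colour that enters a corner is used twice on the opposite side and once on each of the other two sides.

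If $Q$ is the Petersen graph, then $\chi'_3(G_Q)>3$, although (\ref{eq:nec}) holds because $G_Q$ has no bridge. If $Q=K_4$, then $\chi'_3(G_Q)=3$, but Lemma \ref{lem:market}(i) cannot be applied to $G_Q$ with $k=3$ and $a+b\equiv3$. Indeed, every imbalance would be congruent to $3$ modulo $6$. Each triangle would then have its three outside edges all directed out or all directed in, which is impossible because $K_4$ is not bipartite.
\end{ex}

\section{Conclusions and open problems}
\label{sec:conc}
We have shown that, for every defect $d\ge2$, the worst-case bounds of Shannon and Vizing type are unaffected by lists. In particular, the conjecture of Aboulker, Aubian and Huang is true. Both of our proofs turn colours into dual markets with couples. The first rounds a half-integral division of the edges, whilst the second obtains a division of the capacities from a modulo orientation.

The main remaining question is whether $\ch_d(G)=\chi'_d(G)$ for all multigraphs when $d\ge3$ is odd. By Theorem \ref{thm:main}, a counterexample must contain a critical set for $k=\chi'_d(G)$, and if it is simple then it must have $\Delta=kd$. Example \ref{ex:limit} shows that critical sets can imitate vertices of capacity $1$, so this question may be close in difficulty to the List Edge Colouring Conjecture.

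It would also be interesting to determine how far the threshold $3k-2$ in Definition \ref{def:critical} can be lowered. Finally, we have given a polynomial-time algorithm only for Theorem \ref{thm:shannon}. To obtain one for Theorem \ref{thm:main}, it would suffice to compute the orientation of Claim \ref{cl:good} efficiently.

\end{document}
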